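\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Semi-Euler Characteristics and Torsion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Throughout, $f:X\to S$ is a smooth proper morphism of Noetherian schemes whose
fibers have pure odd dimension $n=2m+1$. The fibers need not be connected. Put
$\omega=\omega_{X/S}$. We fix a locally free coherent sheaf $\xi$ on $X$ and a
form $B:\xi\otimes\xi\to\omega$ which identifies $\xi$ with
$\xi^\vee\otimes\omega$ and satisfies $B(b,a)=(-1)^mB(a,b)$.

For $s\in S$ write $h^p(\xi_s)$ for the dimension of the $p$-th cohomology group
of $\xi$ on the fiber $X_s$. The semi-Euler characteristic is
$\psi(\xi_s)=\sum_{p\ \mathrm{even}}h^p(\xi_s)$.

\medskip
\noindent{\bf Theorem 1} (Kempf \cite{K}). {\it If $2$ is invertible on $S$,
then $s\mapsto\psi(\xi_s)\bmod 2$ is a locally constant function.}
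\medskip

For curves this is due to Atiyah \cite{A} and Mumford \cite{M}, and over the
complex numbers to Atiyah and Rees \cite{AR}. Sorger \cite{So} treats
Cohen--Macaulay fibers. Kempf's proof builds a self-dual finite free complex
computing the cohomology, by means of an injective resolution, two finite
approximations and their normalizations. Abdurrahman and Venkatesh \cite{AV}
give a short proof of constancy for an abstract self-dual complex, again by
normalizing it. To apply such a result here one must first produce the complex,
with the correct symmetry.

The proof below constructs no such complex and uses duality only over fields.
Over a discrete valuation ring the jump of $\psi$ counts the cyclic summands of
the torsion in cohomology. The summands outside the middle degree pair off, and
those in the middle degree index the rows of an explicit nonsingular
skew-symmetric matrix. Kempf's complex, his intermediate result, is not
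reproved, but we do recover its restrictions on the jumps of the individual
$h^p$.

The idea of counting torsion comes from topology, where semi-characteristics
over different fields are compared through the linking form; see Lusztig, Milnor
and Peterson \cite{LMP}. Our matrix is the analogue of a linking matrix with its
denominators cleared. Forcing the symmetry by antisymmetrization, and ending with
the parity of the rank of a skew matrix, are ideas kept from Kempf.

\bigskip
\noindent{\bf \S1. The statement over a valuation ring.}
\medskip

Suppose that $S=\operatorname{Spec}R$, where $R$ is a complete discrete valuation
ring with uniformizer $\pi$, residue field $k$ and fraction field $K$. The module
$H^p=H^p(X,\xi)$ is finitely generated. So it is the direct sum of a free module
of rank $h^p(\xi_K)$ and some number $t_p$ of modules $R/\pi^e$ with $e\ge1$.
Multiplication by $\pi$ on $\xi$ gives exact sequences
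\begin{equation}\label{seq}
0\to H^p/\pi H^p\to H^p(X_k,\xi_k)\stackrel{\delta}{\to}
\ker(\pi:H^{p+1}\to H^{p+1})\to0 .
\end{equation}
Hence
\begin{equation}\label{jump}
h^p(\xi_k)-h^p(\xi_K)=t_p+t_{p+1}.
\end{equation}
This much holds for every locally free coherent sheaf. The form $B$ gives more.

\medskip
\noindent{\bf Theorem 2.} {\it If $2$ is a unit of $R$, then $t_p=t_{n+1-p}$ for
all $p$, and $t_{m+1}$ is even.}

\medskip
\noindent{\bf Deduction of Theorem 1 from Theorem 2.} Over $R$, summing
(\ref{jump}) over even $p$ gives
\[
\psi(\xi_k)-\psi(\xi_K)=\sum_p t_p\equiv t_{m+1}\equiv0\pmod 2 .
\]
Now let $S$ be any Noetherian scheme on which $2$ is invertible, and let
$s\ne\eta$ be a specialization of a point $\eta$. There is a discrete valuation
ring $R$ and a morphism $\operatorname{Spec}R\to S$ sending the generic point to
$\eta$ and the closed point to $s$ \cite[Tag 054F]{St}. We may complete $R$.
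Field extensions do not change $h^p$, so $\psi(\xi_s)\equiv\psi(\xi_\eta)$.
Thus the two subsets of $S$ where $\psi$ is even and where it is odd are stable
under specialization. They are constructible, because each $h^p(\xi_s)$ is upper
semicontinuous \cite[\S5]{MAV}. Hence both are closed. Q.E.D.

\medskip
From now on we are in the situation of Theorem 2. A bar denotes reduction modulo
$\pi$.

\bigskip
\noindent{\bf \S2. Integrals of cochains.}
\medskip

We use Serre duality in the following form \cite[VII, \S4]{H}. If $Y$ is smooth
and proper of pure dimension $n$ over a field $F$, there is a linear map
$\operatorname{tr}:H^n(Y,\omega_Y)\to F$ such that the trace of the cup product
is a perfect pairing between $H^p(Y,E)$ and $H^{n-p}(Y,E^\vee\otimes\omega_Y)$
for every vector bundle $E$. Through $B$ we get perfect pairings
\[
\langle\ ,\ \rangle:H^p(X_k,\xi_k)\times H^{n-p}(X_k,\xi_k)\to k .
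\]
The cup product is graded commutative and $p(n-p)$ is even, so
\begin{equation}\label{sym}
\langle\beta,\alpha\rangle=(-1)^m\langle\alpha,\beta\rangle .
\end{equation}

Let $C^*$ and $D^*$ be the \v Cech complexes of $\xi$ and $\omega$ for a finite
ordered affine cover of $X$. Their terms are torsion-free $R$-modules, and their
reductions are the corresponding \v Cech complexes on $X_k$. For $a\in C^p$ and
$b\in C^q$ the cup product $a\cdot b\in D^{p+q}$ is given by
\[
(a\cdot b)_{i_0\dots i_{p+q}}=B(a_{i_0\dots i_p},\,b_{i_p\dots i_{p+q}}),
\]
and $d(a\cdot b)=da\cdot b+(-1)^pa\cdot db$.

\medskip
\noindent{\bf Lemma 3.} {\it There is an $R$-linear map $\int:D^n\to R$ which
kills coboundaries and whose reduction induces $\operatorname{tr}$ on
$H^n(X_k,\omega_k)$.}

\medskip
\noindent{\it Proof.} On each fiber $h^n(\omega)=h^0({\cal O})$ is the number of
geometric connected components, and this number is locally constant in a smooth
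proper family \cite[Tag 0E0N]{St}. So (\ref{jump}), applied to $\omega$, shows
that $H^n(X,\omega)$ is torsion-free. Then $M=D^n/dD^{n-1}$ is torsion-free too,
since $d:M\to D^{n+1}$ has kernel $H^n(X,\omega)$. Thus $M/\pi^rM$ is flat, hence
free, over the Artinian local ring $R/\pi^r$.

Extend $\operatorname{tr}$ from the subspace $H^n(X_k,\omega_k)$ to a linear form
on $M/\pi M$. By freeness we can lift it successively to maps
$M/\pi^rM\to R/\pi^r$. Since $R$ is complete, their limit is a map $M\to R$.
Q.E.D.

\medskip
We can therefore integrate by parts:
\begin{equation}\label{parts}
\int da\cdot b=-(-1)^p\int a\cdot db
\qquad(a\in C^p,\ b\in C^{n-1-p}).
\end{equation}
Also, if $a\in C^p$ and $b\in C^{n-p}$ reduce to cocycles, then $\int a\cdot b$
reduces to $\langle\bar a,\bar b\rangle$.

\bigskip
\noindent{\bf \S3. First step: complementary degrees.}
\medskip

Write the torsion submodule of $H^p$ as $\bigoplus_{i\in I_p}R/\pi^{e_i}$, where
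$e_i\ge1$ and the index sets $I_p$ are disjoint. Thus $I_p$ has $t_p$ elements.
For $i\in I_p$ choose a cocycle $x_i\in C^p$ whose class generates the $i$-th
summand, and a cochain $y_i\in C^{p-1}$ with
\[
dy_i=\pi^{e_i}x_i .
\]
Both $\bar x_i$ and $\bar y_i$ are cocycles.

\medskip
\noindent{\bf Lemma 4.} {\it The matrix
$G_p=(\langle\bar x_i,\bar y_j\rangle)$, with $i\in I_p$ and $j\in I_{n+1-p}$, is
square and invertible.}

\medskip
\noindent{\it Proof.} The classes $\delta[\bar y_j]=\pi^{e_j-1}[x_j]$ form a
basis of the kernel of $\pi$ on $H^{n+1-p}$. So by (\ref{seq}) the space
$H^{n-p}(X_k,\xi_k)$ is spanned by the $\bar y_j$ together with the reductions of
cocycles $z\in C^{n-p}$. For such a $z$, formula (\ref{parts}) gives
\[
\pi^{e_i}\int x_i\cdot z=\int dy_i\cdot z=0,
\]
so $\langle\bar x_i,\bar z\rangle=0$. A linear combination of the $\bar x_i$
which is orthogonal to every $\bar y_j$ is therefore orthogonal to all of
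$H^{n-p}(X_k,\xi_k)$, and its class is zero by Serre duality. But the classes of
the $\bar x_i$ are linearly independent, again by (\ref{seq}). Hence the rows of
$G_p$ are independent, and $t_p\le t_{n+1-p}$. Replacing $p$ by $n+1-p$ gives
equality. Q.E.D.

\medskip
This proves the first assertion of Theorem 2.

\bigskip
\noindent{\bf \S4. Second step: the middle degree.}
\medskip

For $i,j\in I_{m+1}$ the cochains $y_i$ and $y_j$ have degree $m$. Put
\[
\Lambda_{ij}=\int dy_i\cdot y_j-\int dy_j\cdot y_i .
\]
The matrix $\Lambda$ is skew-symmetric of size $t_{m+1}$. Applying (\ref{parts})
to the second term, we find
\[
\Lambda_{ij}=\pi^{e_i}A_{ij},\qquad\mbox{where}\quad
A_{ij}=\int x_i\cdot y_j+(-1)^m\int y_j\cdot x_i .
\]
By (\ref{sym}) we have $\bar A=2G_{m+1}$. This is invertible by Lemma 4, because
$2$ is a unit. Hence $\det\Lambda\ne0$. Since
$\det\Lambda=(-1)^{t_{m+1}}\det\Lambda$, the number $t_{m+1}$ is even. Theorem 2
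is proved, and Theorem 1 with it. Q.E.D.

\medskip
\noindent{\it Remark.} Group the indices by the value of $e_i$. The relation
$\pi^{e_i}A_{ij}=-\pi^{e_j}A_{ji}$ shows that $\bar A$ is block triangular with
skew-symmetric diagonal blocks. These blocks are invertible, so each exponent
occurs an even number of times. Thus the torsion of $H^{m+1}(X,\xi)$ has the form
$T\oplus T$. For theta characteristics on families of reduced curves, Mendes
Lopes, Pardini and Pignatelli \cite{MPP} obtain such a splitting by Mumford's
method of isotropic subspaces.

\end{document}
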